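\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\res}{res}

\title{An elementary proof of the realization theorem\\ for codes on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

On a curve over a finite field $\F_q$, the orthogonal of a functional code is a
differential code. In his thesis \cite{Cou08}, Couvreur defines differential codes
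on surfaces and shows that this equality fails there. Its substitute is his
\emph{realization theorem}: every word of the orthogonal is the vector of residues
of a $2$-form along a smooth hypersurface section, for a suitable pair of divisors.
This note gives a simpler proof of that theorem, with all of its conclusions.

\subsection*{History of the theorem}

Differential codes on surfaces are studied in \cite{Cou08,Cou09}. The realization
theorem is proved in \cite[\S III.4]{Cou08} for complete intersections and divisors
equivalent to a hypersurface section. In \cite[Theorem~5.1]{Cou11}, Couvreur extends
it to arbitrary smooth projective surfaces and arbitrary divisors. Grant, Massman
and Srimathy \cite{GMS} construct differential codes in all dimensions from
Grothendieck's residue symbol.

Both proofs of the realization theorem start from a smooth curve, defined over
$\F_q$, through prescribed points of the surface. The existence of such curves was a
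question of Katz \cite{Kat99}, answered independently by Gabber \cite{Gab01} and
Poonen \cite{Poo04}. Both proofs take the curve from Poonen's Bertini theorem.

\subsection*{Why another proof?}

This curve is the deep part of the theorem. It cannot be avoided, because the
conclusion itself provides a smooth hypersurface section through the support of the
word. Poonen obtains it by his closed point sieve. The sieve estimates the
probability of a singularity separately at points of low, medium and high degree.
It uses point counts, B\'ezout bounds, the convergence of a zeta product and a double
limit. As \cite[\S III.5]{Cou08} points out, the resulting proof is not constructive.

\subsection*{Presentation of the results}

We replace the sieve by a single equation. In characteristic $p$ the curve is
\[
  f\,U^N+g\,V^N+W^N=0,\qquad p\mid N,
\]
where the rational functions $f,g$ and the homogeneous polynomials $U,V,W$ are chosen
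by interpolation at finitely many points (Proposition~\ref{curve}). Smoothness is
checked by differentiating once, and nothing is counted. The realization theorem
(Theorem~\ref{real}) and the description of the orthogonal as a sum of differential
codes (Corollary~\ref{sum}) then need only textbook facts. No result of
\cite{Cou08,Cou09,Cou11} and no Bertini theorem is used.

\subsection*{Origin of the ideas}

The plan of restricting to a curve, applying duality there and lifting a $1$-form is
Couvreur's \cite{Cou08}. So is the use of the Enriques--Severi--Zariski lemma to
treat arbitrary surfaces \cite{Cou11}, and we claim no novelty for that generality.
Our contribution is the construction in Proposition~\ref{curve}.

Using $p$-th powers to separate the values of a function from its derivatives is a
known device; it occurs in Poonen's treatment of points of high degree. Gabber's
theorem, which we quote from the account in \cite{Poo04}, also concerns degrees
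divisible by $p$. The closest construction we know is Kedlaya's \cite{Ked05}. He
multiplies sections by a large $p$-th power and adds further $p$-th powers, chosen by
avoidance, to obtain a map to projective space that is \'etale over one affine
chart. We add a second chart, and use the fact that two charts cover a surface up to
a finite set.

\section{Context}

Let $p$ be the characteristic of $\F_q$, and let $S\subset\PP^r$ be a smooth,
geometrically integral, projective surface over $\F_q$. Its hyperplane class is $L_S$
and its canonical class is $K_S$. Fix distinct rational points $P_1,\dots,P_n$ of
$S$, with $n\ge1$, and put $\Delta=P_1+\dots+P_n$. Fix a divisor $G$ whose support
contains no $P_i$. Unless they are called geometric, all objects are defined over
$\F_q$.

For a divisor $E$, the sheaf $\cL(E)$ consists of the functions with $(h)\ge-E$
locally, and $\Omega^j(E)$ of the top-degree forms with $(\omega)\ge E$ locally. The
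\emph{functional code} is
\[
  C_{L,S}(\Delta,G)=\{(h(P_1),\dots,h(P_n)) : h\in\Gamma(S,\cL(G))\},
\]
and the same definition applies on a curve. If $C\subset S$ is a smooth integral
curve which is not a component of $E$, we write $E^*$ for the restriction of $E$ to
$C$. Its coefficient at a geometric point $P$ is the intersection multiplicity
$m_P(C,E)$.

Besides adjunction and the residue theorem on a curve, we use two textbook results.
\begin{description}
\item[Duality on a curve] \cite[Theorem 2.2.8]{Sti09}. Let $C$ be a smooth,
geometrically integral, projective curve, $\Delta$ a sum of distinct rational points
$P_i$ of $C$, and $E$ a divisor avoiding them. Then $C_{L,C}(\Delta,E)^\perp$ is the
set of vectors $(\res_{P_i}\mu)_i$ with $\mu\in\Gamma(C,\Omega^1(E-\Delta))$.
\item[The Enriques--Severi--Zariski lemma] \cite[III.7.8]{Har77}. For every divisor
$E$ on $S$, one has $H^1(S,\cL(E-dL_S))=0$ for all large $d$. The reference works
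over an algebraically closed field, which suffices since cohomology commutes with
field extension.
\end{description}

\section{Residues and sub-$\Delta$-convenience}

In this section, $C\subset S$ is a smooth geometrically integral curve through all
the $P_i$. In particular, $C$ is not a component of $G$. We only need residues of
forms with at most a simple pole along $C$.

Take local coordinates $(u,v)$ at a point of $C$, with $v$ an equation of $C$. Such a
form is $\omega=h\,du\wedge dv/v$ with $h$ regular at the generic point of $C$. Its
classical Poincar\'e residue is
\[
  \res^1_C(\omega)=\bar h\,d\bar u,
\]
where the bar denotes restriction to $C$. This is the adjunction map, and it does not
depend on the coordinates. Since $du\wedge dv$ and $d\bar u$ are local generators of
$\Omega^2_S$ and $\Omega^1_C$, the formula gives two facts.
\begin{enumerate}
\item[(R1)] If $C$ is not a component of $E$, then at each geometric point of $C$ the
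map $\res^1_C$ sends the stalk of $\Omega^2(E-C)$ onto that of $\Omega^1(E^*)$.
\item[(R2)] Every nonzero rational $1$-form $\mu$ on $C$ equals $\res^1_C(\omega)$
for some $\omega$ with a simple pole along $C$: write $\mu=\bar h\,d\bar u$ at $P_1$
and lift $\bar h$. For any such $\omega$, one has $(\mu)=((\omega)+C)^*$.
\end{enumerate}

As in \cite[\S I.3]{Cou08}, put $\res^2_{C,P}(\omega)=\res_P(\res^1_C\omega)$ for
$P\in C$, and $\res^2_{C,P}(\omega)=0$ for $P\notin C$. Let $D_a=C$, and let $D_b$ be
a divisor of which $C$ is not a component. The \emph{differential code}
$C_{\Omega,S}(\Delta,D_a,D_b,G)$ is the image of
\[
  \res^2_{D_a,\Delta}:\Gamma(S,\Omega^2(G-D_a-D_b))\longrightarrow\F_q^n,\qquad
  \omega\longmapsto(\res^2_{C,P_i}(\omega))_i .
\]

\begin{defn}[{\cite[\S II.3.4, \S III.2]{Cou08}}]\label{conv}
Let $0\le\Lambda\le\Delta$ and $D=D_a+D_b$. The pair $(D_a,D_b)$ is
\emph{$\Lambda$-convenient} if the following holds at every geometric point $P$. On
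the stalk of $\Omega^2(-D)$, the map $\res^2_{D_a,P}$ satisfies
$\res^2_{D_a,P}(\varphi\omega)=\varphi(P)\res^2_{D_a,P}(\omega)$ for $\varphi$
regular at $P$; it is onto $\overline\F_q$ if $P\in\Lambda$, and zero otherwise. The
pair is \emph{sub-$\Delta$-convenient} if it is $\Lambda$-convenient for some
$\Lambda$.

The pair satisfies \emph{Couvreur's criterion} for $\Lambda$ if:
\begin{enumerate}
\item[(a)] near each $P\in\Lambda$, the positive part of $D_a$ or of $D_b$ is an
irreducible curve $X$, smooth at $P$, with $m_P(X,D-X)=1$;
\item[(b)] at each other geometric point $P$, for one of the two divisors, every
geometric component $X$ of its positive part through $P$ is smooth at $P$, has
coefficient $1$, and satisfies $m_P(X,D-X)\le0$.
\end{enumerate}
\end{defn}

For our pairs, everything follows from one condition on the curve $C$:
\begin{equation}\label{star}\tag{$\star$}
  \text{$D_b^*$ has coefficient $1$ at the points of $\Lambda$, and coefficient
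  $\le0$ elsewhere.}
\end{equation}

\begin{lem}\label{pairs}
Under \eqref{star}, the pair $(C,D_b)$ satisfies Couvreur's criterion for $\Lambda$
and is $\Lambda$-convenient. Moreover,
$C_{\Omega,S}(\Delta,C,D_b,G)\subseteq C_{L,S}(\Delta,G)^\perp$.
\end{lem}

\begin{proof}
Test the criterion on $D_a=C$. At points of $C$ it is \eqref{star}, and at other
points it is vacuous.

Let $P$ be a geometric point of $C$. By (R1), $\res^1_C$ sends the stalk of
$\Omega^2(-C-D_b)$ onto the $1$-forms of valuation at least $-m_P(C,D_b)$ at $P$. If
$P\notin\Lambda$, these forms are regular and have residue zero. If $P\in\Lambda$,
they are all the forms with at most a simple pole. On these, $\res_P$ is onto and
$\res_P(\varphi\mu)=\varphi(P)\res_P(\mu)$. Hence the pair is $\Lambda$-convenient.

Finally, let $\eta\in\Gamma(S,\Omega^2(G-C-D_b))$ and $h\in\Gamma(S,\cL(G))$. Then
$h\eta$ is a section of $\Omega^2(-C-D_b)$, so $\res^1_C(h\eta)$ has no pole outside
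$\Lambda$. Since $G$ avoids the $P_i$, the residue theorem on $C$ gives
\[
  0=\sum_i\res^2_{C,P_i}(h\eta)=\sum_i h(P_i)\res^2_{C,P_i}(\eta).\qedhere
\]
\end{proof}

\section{Realizing the orthogonal of a functional code}

\begin{thm}[Realization theorem]\label{real}
Let $c\in C_{L,S}(\Delta,G)^\perp$, and let $\Lambda$ be the sum of the $P_i$ with
$c_i\ne0$. There are a pair of divisors $(D_a,D_b)$ and a $2$-form
$\omega\in\Gamma(S,\Omega^2(G-D_a-D_b))$ such that
\[
  c=\res^2_{D_a,\Delta}(\omega),
\]
with the following properties.
\begin{enumerate}
\item[(1)] The pair satisfies \eqref{star}. Hence it satisfies Couvreur's criterion
for $\Lambda$ and is sub-$\Delta$-convenient.
\item[(2)] $D_a$ is a smooth geometrically integral curve through all the $P_i$,
independent of $c$, and $D_a\sim n_aL_S$ for some $n_a>0$.
\item[(3)] If $S$ is a complete intersection and $G\sim mL_S$, then $D_b\sim n_bL_S$
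for some integer $n_b$.
\end{enumerate}
\end{thm}

The theorem of \cite[\S III.4]{Cou08} is the case where the hypotheses of (3) hold.

\begin{cor}\label{sum}
There are finitely many sub-$\Delta$-convenient pairs $(D_a,D_b^{(j)})$ such that
\[
  C_{L,S}(\Delta,G)^\perp=\sum_j C_{\Omega,S}(\Delta,D_a,D_b^{(j)},G).
\]
\end{cor}

\begin{proof}
Apply the theorem to each word of a basis of the left side. This gives the inclusion
$\subseteq$, and Lemma~\ref{pairs} gives the other.
\end{proof}

The theorem has two ingredients. The first transfers the code to a curve.

\begin{lem}\label{restr}
For $d$ large, every smooth curve $C\sim dL_S$ through the $P_i$ is geometrically
integral and satisfies $C_{L,S}(\Delta,G)=C_{L,C}(\Delta,G^*)$.
\end{lem}

\begin{proof}
For $d$ large, $H^1(S,\cL(-C))$ and $H^1(S,\cL(G-C))$ vanish. The first vanishing
gives $\Gamma(C,\cO_C)=\F_q$. So $C$ is geometrically connected and, being smooth,
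geometrically integral. It contains $P_1$, so it is not a component of $G$. The second
vanishing makes the restriction $\Gamma(S,\cL(G))\to\Gamma(C,\cL(G^*))$ surjective.
\end{proof}

\subsection{An explicit smooth curve through the points}

The second ingredient is the curve itself. In this subsection, \emph{polynomial}
means homogeneous polynomial of positive degree, restricted to $S$. We write $Z(U)$
for the zero set of a polynomial $U$ in $S$, and $S_U$ for its affine complement.
Every regular function on $S_U$ is of the form $A/U^e$ with $A$ a polynomial.

Let $\Sigma$ be a finite set of closed points of $S$. We interpolate in two standard
ways.
\begin{enumerate}
\item[(I1)] \emph{If $Y$ is closed and disjoint from $\Sigma$, some polynomial
vanishes on $Y$ and nowhere on $\Sigma$.} For each $x\in\Sigma$, take one that
vanishes on $Y\cup(\Sigma\smallsetminus\{x\})$ but not at $x$. Raise these to a
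common degree and add them.
\item[(I2)] \emph{Some rational function is regular and zero on $\Sigma$, with any
prescribed differentials at the points of $\Sigma$.} As $\F_q$ is perfect, the
cotangent space at $x$ is $\m_x/\m_x^2$. By (I1), $\Sigma$ lies in an affine open
set, where the Chinese remainder theorem applies to the ideals $\m_x^2$.
\end{enumerate}

\begin{prop}\label{curve}
There are rational functions $f,g$ and polynomials $U,V,W$ of the same degree such
that, for every large multiple $N$ of $p$,
\[
  F=f\,U^N+g\,V^N+W^N
\]
is a polynomial whose zero scheme on $S$ is a smooth curve through $P_1,\dots,P_n$.
\end{prop}

\begin{proof}
For a rational function $h$, let $\operatorname{Bad}(h)$ be the closed set of points
where $h$ is not regular or $dh$ vanishes.

\medskip\noindent\textbf{Step 1. Choice of $f$ and $U$.}
By (I2), choose $f$ with $f(P_i)=0$ and $df(P_i)\ne0$ for all $i$. By (I1), choose
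$U$ vanishing on $\operatorname{Bad}(f)$ and at no $P_i$. Then $Z(U)$ is a finite
union of irreducible curves $\Gamma_j$, none of which contains a $P_i$.

\medskip\noindent\textbf{Step 2. Choice of $g$ and $V$.}
By (I2), choose $g$ regular with $dg\ne0$ at one closed point of each $\Gamma_j$, and
regular with $df\wedge dg\ne0$ at $P_1$. Let $R$ be the closure of the set of points
of $S_U$ where $g$ is regular and $df\wedge dg$ vanishes. The components of $R$ have
dimension at most $1$ and meet $S_U$, so $R$ contains no $\Gamma_j$. Hence the closed
set
\[
  Y=R\cup\operatorname{Bad}(g)\cup\{P_1,\dots,P_n\}
\]
contains no $\Gamma_j$. By (I1), choose $V$ vanishing on $Y$ and nonzero at a point
of each $\Gamma_j$.

\medskip\noindent\textbf{Step 3. Choice of $W$.}
The set $Z(U)\cap Z(V)$ is finite and contains no $P_i$. By (I1), choose $W$
vanishing at the $P_i$ and nowhere on this set. Replace $U,V,W$ by powers of equal
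degree. We now have:
\begin{enumerate}
\item[(i)] on $S_U$, the function $f$ is regular and $df$ has no zero;
\item[(ii)] on $S_V$, the function $g$ is regular and $dg$ has no zero;
\item[(iii)] on $S_U\cap S_V$, the form $df\wedge dg$ has no zero;
\item[(iv)] $U,V,W$ have no common zero, and $f,V,W$ vanish at the points
$P_i\in S_U$.
\end{enumerate}

\noindent\textbf{Step 4. Smoothness.}
By (i) and (ii), write $f=A/U^e$ and $g=B/V^e$ with the same $e$. Let $N\ge e+2$ be a
multiple of $p$. Then
\[
  F=A\,U^{N-e}+B\,V^{N-e}+W^N
\]
is a polynomial. By (iv), it vanishes at every $P_i$ and nowhere on $Z(U)\cap Z(V)$.

Let $x$ be a closed point with $F(x)=0$. Then $x\in S_U\cup S_V$, and by the symmetry
of (i)--(iii) we may assume $x\in S_U$. Put $t=V/U$ and $w=W/U$. Near $x$, the zero
scheme of $F$ has the equation
\[
  \varphi=F/U^N=f+t^Ng+w^N .
\]
Since $p$ divides $N$, we have $d(t^N)=d(w^N)=0$.
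\begin{itemize}
\item If $t(x)\ne0$, then $d\varphi=df+t^N dg$ is nonzero at $x$ by (iii).
\item If $t(x)=0$, then $t^Ng=t^{N-e}\,(B/U^e)$ lies in $\m_x^2$. So
$d\varphi(x)=df(x)$, which is nonzero by (i).
\end{itemize}
By the Jacobian criterion, the zero scheme of $F$ is a smooth curve.
\end{proof}

\begin{rem}
The curve $fU^N+W^N=0$ is already smooth on $S_U$, but it is singular where $U=W=0$.
The term $gV^N$ supplies a nonzero differential along $Z(U)$, and (iii) prevents it
from cancelling the first differential elsewhere.
\end{rem}

\subsection{Proof of the realization theorem}

\begin{proof}[Proof of Theorem~\ref{real}]
\textbf{Step 1. Construction of $D_a$, $\omega$ and $D_b$.}
Let $D_a=C$ be the curve of Proposition~\ref{curve}, with $N$ large enough for
Lemma~\ref{restr}. This gives (2), with $n_a=N\deg U$. If $c=0$, then $\omega=0$ and
$D_b=0$ have all the required properties. Assume $c\ne0$.

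By Lemma~\ref{restr}, $c$ is orthogonal to $C_{L,C}(\Delta,G^*)$. Duality on $C$
gives a nonzero $1$-form $\mu$ with
\[
  (\mu)\ge G^*-\Delta\qquad\text{and}\qquad\res_{P_i}\mu=c_i\ \text{ for all }i .
\]
By (R2), write $\mu=\res^1_C(\omega)$, where $\omega$ has a simple pole along $C$.
Put
\[
  D_b=G-C-(\omega).
\]
Then $C$ is not a component of $D_b$, the form $\omega$ is a global section of
$\Omega^2(G-D_a-D_b)$, and $\res^2_{D_a,\Delta}(\omega)=c$.

\medskip\noindent\textbf{Step 2. Sub-$\Delta$-convenience.}
By (R2), $D_b^*=G^*-(\mu)\le\Delta$. As $G^*$ avoids $P_i$, the coefficient of
$D_b^*$ at $P_i$ equals $1$ exactly when $\mu$ has a simple pole there, that is, when
$c_i\ne0$. This is \eqref{star}, and Lemma~\ref{pairs} gives (1).

\medskip\noindent\textbf{Step 3. The class of $D_b$.}
We have $D_b\sim G-K_S-n_aL_S$. If $S$ is a complete intersection of hypersurfaces of
degrees $d_j$, adjunction gives $K_S\sim kL_S$ with $k=\sum d_j-r-1$. If also
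$G\sim mL_S$, then $D_b\sim(m-k-n_a)L_S$. This proves (3).
\end{proof}

\section{Discussion}

\subsection{What the construction gives}

Poonen's theorem says much more than Proposition~\ref{curve}. It treats
quasi-projective schemes of any dimension, reaches every large degree and computes a
density. The realization theorem needs none of this.

In the setting of the thesis, where $S$ is a complete intersection and $G\sim mL_S$,
the groups $H^1(S,\cO_S(j))$ vanish for all $j$ \cite[Exercise III.5.5]{Har77}.
Lemma~\ref{restr} then holds for every $d\ge1$. So once $f,g,U,V,W$ are chosen, any
multiple $N\ge e+2$ of $p$ gives an explicit equation for $D_a$. We have not tried to
minimize its degree, and the question of the least possible degree, raised in
\cite[\S III.6]{Cou08}, is not addressed here.

\subsection{An example: the projective plane}

Let $S=\PP^2$ with coordinates $(X:Y:T)$, put $x=X/T$ and $y=Y/T$, and let $\Delta$
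be the sum of the $q^2$ rational points with $T\ne0$. Take
\[
  f=x^q-x,\qquad g=Y/X,\qquad U=T^q,\qquad V=X^q-XT^{q-1},\qquad W=Y^q-YT^{q-1}.
\]
Here $df=-dx$, the function $g$ is an affine coordinate on $\{X\ne0\}\supset S_V$,
and $df\wedge dg=-dx\wedge dy/x$. So (i)--(iv) hold, and we can take $e=1$. For every
multiple $N\ge3$ of $p$, the curve
\[
  (x^q-x)+y\,(x^{q-1}-1)(x^q-x)^{N-1}+(y^q-y)^N=0
\]
therefore has a smooth projective closure of degree $qN$. This one curve serves as
$D_a$ for every word orthogonal to an affine Reed--Muller code in two variables, of
any order.

\end{document}
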